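\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\na}{\nabla}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{The critical Curie--Weiss model as a Lipschitz image of a convex toy model: a short proof of the degenerate functional inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

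\begin{document}
\maketitle

\begin{abstract}
At its critical temperature, the double-well Curie--Weiss model relaxes at a polynomial rate. Monmarché proved that the log-Sobolev constant of the $N$-particle Gibbs measure is then of order $\sqrt N$, and that degenerate Łojasiewicz and Talagrand inequalities hold uniformly in $N$ and in the mean-field limit.

We give a short, self-contained proof of this theorem. Using one-dimensional increasing rearrangements, we write the Gibbs measure as the image of a log-concave product measure under a map whose Lipschitz constant does not depend on $N$. The three functional inequalities are then read off a single coupling.
\end{abstract}

\section{Introduction}

\subsection{Overview}

Fix an interaction strength $\kappa_0>0$ and a temperature $\sigma^2>0$, and set
\begin{equation}\label{eq:V}
V(x)=\frac1{\sigma^2}\left(\frac{x^4}4-\frac{x^2}2+\frac{\kappa_0}2x^2\right),\qquad \kappa=\frac{\kappa_0}{\sigma^2}\,.
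\end{equation}
The continuous Curie--Weiss model is described by a free energy and by its $N$-particle Gibbs measure,
\[
\cF(\mu)=\int_\R V\mu-\frac\kappa2m_\mu^2+\int_\R\mu\ln\mu\,,\qquad
\mu_\infty^N(\bx)\propto\exp\Big(-\sum_{i=1}^NV(x_i)+\frac{\kappa N}2\bar x^2\Big),
\]
where $m_\mu$ is the mean of $\mu$ and $\bar x=\frac1N\sum_ix_i$. Convergence rates for the Wasserstein gradient flow of $\cF$, and for the Langevin process with equilibrium $\mu_\infty^N$, come from inequalities between the relative entropy $\cH$, the Fisher information $\cI$ and the Wasserstein distance $\cW_2$.

The model has a phase transition at a temperature $\sigma_c^2$ \cite{Dawson}. Above it, $\mu_\infty^N$ satisfies a log-Sobolev inequality (LSI) uniformly in $N$ \cite{BBD}. The critical case was settled by Monmarché \cite[Theorem 29]{M1}. There, the LSI constant is of order $\sqrt N$, but
\[
\frac1C\min\bigg(\frac{\cW_2^2}N,\Big(\frac{\cW_2^2}N\Big)^2\bigg)\ \leqslant\ \frac{\cH}N\ \leqslant\ C\max\bigg(\frac{\cI}N,\Big(\frac{\cI}N\Big)^{2/3}\bigg)
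\]
with $C$ independent of $N$, and $\cF$ satisfies the corresponding mean-field inequalities.

The proof in \cite{M1} follows the two-scale method of \cite{BB}. The Hubbard--Stratonovich transform makes $\mu_\infty^N$ a mixture of product measures. The entropy is split along this mixture, and the two scales are linked by a covariance estimate. For the mixing measure, a tight LSI is combined with a family of defective LSIs imported from earlier work, separately in three ranges of the Fisher information \cite[Propositions 9, 14 and 16]{M1}. The Talagrand inequalities need a further argument along the gradient flow \cite[Proposition 20]{M1}.

The follow-up \cite{M2} extends the two-scale analysis, degenerate cases included, to a large class of energies. Other recent works transfer LSIs through the Hubbard--Stratonovich transform for Ising spins \cite{GMP}, or identify the large-$N$ limit of the log-Sobolev rate on the torus \cite{DGR}. We know of no proof of the critical result outside the two-scale method.

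\subsection{Highlights and main contributions}

We prove the whole of \cite[Theorem 29]{M1}, restated as Theorem~\ref{thm:main}. We keep the mixture representation, but use it to build a change of variables.

\begin{enumerate}
\item Proposition~\ref{prop:map} shows that $\mu_\infty^N$ is a Lipschitz image, uniformly in $N$, of the product of a one-dimensional log-concave law and a standard Gaussian. Such products are the Gibbs measures of the toy models of \cite{M1}, which serve there as an analogy for the Curie--Weiss model. Proposition~\ref{prop:map} turns the analogy into a reduction. To our knowledge this step is new.
\item For a log-concave measure, one classical coupling bounds the entropy from both sides (Lemma~\ref{lem:coupling}). This gives the three relations~\eqref{eq:chain}, from which the LSI and the Łojasiewicz and Talagrand inequalities follow by eliminating one variable.
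\end{enumerate}

The entropy decomposition, the covariance estimate, the defective LSIs and the gradient flow thus all disappear. No functional inequality is quoted, not even the Gaussian LSI, and the convexity of the mixing potential, which \cite{M1} takes from the literature, is proved here.

Our three lemmas are versions of known facts, credited where they appear and proved in full. From \cite{M1} we borrow the idea of convexifying the mixing potential at scale $N^{-1/4}$, the test function for the lower bound on the LSI constant, and the passage to the limit $N\to\infty$. Proving functional inequalities by Lipschitz transport is a well-known principle \cite{Caffarelli}. For mean-field Gibbs measures it was used in \cite{CNZ}, for flat-convex energies and with a map built from the heat flow.

\subsection{Organization}

Section~\ref{sec:settings} contains the definitions and the mixture representation. The Lipschitz map is built in Section~\ref{sec:map}, and the theorem is stated and proved in Section~\ref{sec:ineq}.

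\subsection*{General notations}

Measures are identified with their densities, and $\varphi$ is the standard Gaussian density on $\R$. The set of probability measures on $\R$ with a finite second moment is $\mathcal P_2(\R)$. For a differentiable function $U$ we set
\[B_U(y,y')=U(y')-U(y)-\na U(y)\cdot(y'-y)\,.\]
By \emph{Chebyshev's inequality} we mean that two nondecreasing functions of a real random variable $X$ have a nonnegative covariance, which is positive if both are strictly increasing and $X$ is not constant. This follows from $2\Cov(f(X),g(X))=\E[(f(X)-f(X'))(g(X)-g(X'))]$, with $X'$ an independent copy of $X$.

\section{Settings}\label{sec:settings}

\subsection{The model and some definitions}

For probability measures $\mu=h\nu$, let
\[\cH(\mu|\nu)=\int h\ln h\,\dd\nu\,,\qquad \cI(\mu|\nu)=4\int|\na\sqrt h|^2\,\dd\nu=\int|\na\ln h|^2\,\dd\mu\,,\]
with $\cI=+\infty$ if $\sqrt h\notin H^1(\nu)$. Both are infinite if $\mu\not\ll\nu$. The LSI constant $C_{LS}(\nu)$ is the smallest $C$ such that $\cH(\cdot|\nu)\leqslant\frac C2\cI(\cdot|\nu)$. As in \cite{M1}, we write
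\[\gamma_m(x)\propto e^{-V(x)+\kappa mx}\,,\qquad \rho_*=\gamma_0\,,\qquad\Gamma(\mu)=\gamma_{m_\mu}\,.\]
The critical points of $\cF$ are the $\gamma_m$ for which $m$ is a fixed point of $f(m)=\int x\gamma_m$. We have $f'(m)=\kappa\Var(\gamma_m)$, and $f'(0)=1$ at the critical temperature (see Remark~\ref{rem:critical}). Hence the model~\eqref{eq:V} at $\sigma=\sigma_c$ satisfies the following condition, which is in force from now on.

\begin{assumption}\label{assu}
$V(x)=ax^4+bx^2$ with $a>0$ and $b\in\R$, and $\kappa\Var(\rho_*)=1$.
\end{assumption}

All constants below depend only on $a$ and $b$.

\subsection{Preliminary computations}

Write $\mu_\infty^N=Z_N^{-1}e^{\kappa N\bar x^2/2}\rho_*^{\otimes N}$ and
\[\omega(m)=\frac\kappa2m^2-\ln\int_\R e^{\kappa mx}\rho_*(x)\,\dd x\,.\]
Let $\bX\sim\mu_\infty^N$ and $M=\bar X+G/\sqrt{\kappa N}$, where $G\sim\varphi$ is independent of $\bX$. This is the Hubbard--Stratonovich construction, as used in \cite{EN,BB}. Expanding the square, the density of $(M,\bX)$ is
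\begin{equation}\label{eq:HS}
\sqrt{\frac{\kappa N}{2\pi}}\,e^{-\frac{\kappa N}2(m-\bar x)^2}\mu_\infty^N(\bx)=\frac1{Z_N}\sqrt{\frac{\kappa N}{2\pi}}\,e^{-N\omega(m)}\,\gamma_m^{\otimes N}(\bx)\,.
\end{equation}
Thus $M$ has law $\nu_N\propto e^{-N\omega}$, and given $M$ the particles are i.i.d.\ with law $\gamma_M$.

The next lemma is a strict form of the GHS inequality. Its proof uses the duplicated variables of \cite{Lebowitz,EMN}.

\begin{lemma}\label{lem:omega}
There exists $c>0$ such that $3c\min(1,m^2)\leqslant\omega''(m)\leqslant m^2/c$ for all $m\in\R$.
\end{lemma}

\begin{proof}
Let $v(m)=\Var(\gamma_m)$, so that $\omega''=\kappa-\kappa^2v$. Take $X,X'$ independent with law $\gamma_m$, and set $P=(X+X')/2$ and $Q=(X-X')/2$. The density of $(P,Q)$ at $(r,t)$ is proportional to
\[\exp\left(2\kappa mr-2V(r)-2V(t)-12ar^2t^2\right).\]
Hence $\psi(r)=\E[2Q^2|P=r]$ is even and does not depend on $m$. Moreover $\psi'(r)=-48ar\Var(Q^2|P=r)<0$ for $r>0$.

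Now $v(m)=\E[2Q^2]=\E[\psi(|P|)]$. Up to normalisation, the density of $|P|$ depends on $m$ only through the factor $\cosh(2\kappa mr)$. Differentiating and using Chebyshev's inequality,
\begin{align*}
v'(m)&=\Cov_m\big(\psi(|P|),\,2\kappa|P|\tanh(2\kappa m|P|)\big)<0\qquad\text{for }m>0\,,\\
v''(0)&=4\kappa^2\Cov_0\big(\psi(|P|),\,P^2\big)<0\,.
\end{align*}
So $\omega''$ is smooth, even, bounded by $\kappa$ and increasing on $\R_+$, with $\omega^{(4)}(0)>0$. Since $\omega''(0)=0$ by Assumption~\ref{assu}, the ratio $\omega''(m)/\min(1,m^2)$ stays between two positive constants.
\end{proof}

Since $\omega(0)=\omega'(0)=0$, we deduce
\begin{equation}\label{eq:Z}
0\leqslant\omega(m)\leqslant m^4/c\,,\qquad 1\leqslant Z_N=\sqrt{\frac{\kappa N}{2\pi}}\int_\R e^{-N\omega}\leqslant Z_1\sqrt N\,.
\end{equation}
Here $Z_N\geqslant1$ by its definition, and the formula for $Z_N$ comes from integrating~\eqref{eq:HS}.

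\begin{remark}\label{rem:critical}
In \cite{M1}, $\sigma_c$ is the threshold such that $f$ has a non-zero fixed point exactly when $\sigma<\sigma_c$. The classical identity $f'(0)=1$ at $\sigma_c$ can be read off the proof above. At any temperature, $f'=\kappa v$ is strictly decreasing on $\R_+$. It tends to $0$, because $\psi$ vanishes at infinity and $|P|\to\infty$ in probability as $m\to\infty$. So the odd function $f$ has a non-zero fixed point if and only if $f'(0)>1$, and $f'(0)$ is continuous in $\sigma$.
\end{remark}

\section{Reduction to a convex toy model}\label{sec:map}

\subsection{Increasing maps on the line}

For a smooth positive probability density $p$ on $\R$ with distribution function $F_p$, set $J_p=p\circ F_p^{-1}$ on $(0,1)$, as in \cite{Bobkov}. The increasing map sending $q$ to $p$ is $T=F_p^{-1}\circ F_q$, and
\begin{equation}\label{eq:Tprime}
T'=\frac q{p\circ T}=\frac{J_q}{J_p}\circ F_q\,.
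\end{equation}
The following lemma combines a one-dimensional perturbation bound (see \cite{CFJ}) with the one-dimensional case of Caffarelli's theorem \cite{Caffarelli}.

\begin{lemma}\label{lem:line}
Let $q\propto e^{-u}$ and $p\propto e^{-u-\beta}$ be probability densities on $\R$, where $u$ and $\beta$ are smooth, $u$ is convex and $|\beta|\leqslant A$. Then the increasing map from $q$ to $p$ is $e^{4A}$-Lipschitz. If $u''\geqslant1$, so is the increasing map from $\varphi$ to $p$.
\end{lemma}

\begin{proof}
Differentiating twice gives $J_q''=-(u''\circ F_q^{-1})/J_q$. Thus $J_q$ is concave and positive, so that $J_q(t)/t$ is nonincreasing and $J_q(t)/(1-t)$ is nondecreasing. With $K=e^{2A}$ we have $K^{-1}\leqslant p/q\leqslant K$. For $x\in\R$, $t=F_p(x)$ and $s=F_q(x)$, it follows that
\[J_q(t)\leqslant\max\Big(\frac ts,\frac{1-t}{1-s}\Big)J_q(s)\leqslant Kq(x)\leqslant K^2p(x)=K^2J_p(t)\,.\]
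By~\eqref{eq:Tprime}, this is the first claim.

For the second, it suffices to show that $J_\varphi\leqslant J_q$. Otherwise $J_\varphi-J_q$ has a positive maximum inside $(0,1)$, because $J_\varphi$ vanishes at both ends. At this maximum $(J_\varphi-J_q)''\geqslant1/J_q-1/J_\varphi>0$, which is impossible.
\end{proof}

\subsection{The Gibbs measure as a Lipschitz image}

For $r\geqslant0$, set
\[\zeta_N(r)=\frac r{\sqrt N}+\frac{r^2}{1+r}\,.\]
This function is increasing, convex and $2$-Lipschitz. Its first term will give the LSI, and its second term the inequalities that are uniform in $N$.

\begin{proposition}\label{prop:map}
There exist $L\geqslant1$ and $c_1\in(0,1]$ with the following property. For every $N\geqslant1$, $\mu_\infty^N$ is the image of a product probability measure $\eta\propto e^{-U}$ on $\R^{N+1}$ under a smooth $L$-Lipschitz map $\Psi:\R^{N+1}\to\R^N$, where $U$ is smooth and
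\begin{equation}\label{eq:convex}
\forall y,y'\in\R^{N+1},\qquad B_U(y,y')\geqslant c_1N\,\zeta_N\Big(\frac{|y-y'|^2}N\Big)\,.
\end{equation}
\end{proposition}

The map generates $\sqrt NM$ from the first coordinate, and then each particle from $M$ and one Gaussian coordinate. Moving the first coordinate by $1$ moves each of the $N$ particles by $O(N^{-1/2})$, which is why $L$ does not depend on $N$.

\begin{proof}
We make two potentials convex by subtracting a cosine, using $1-\cos\theta\leqslant\min(2,\theta^2/2)$.

\medskip
\emph{(One particle.)} Choose $A,\lambda>0$ with $A\lambda^2=1+2|b|$ and $A\lambda^4=24a$. For every $m$, the second derivative of $V(x)-\kappa mx-A\cos(\lambda x)$ is at least
\[12ax^2+2b+A\lambda^2-A\lambda^4x^2/2\geqslant1\,.\]
By Lemma~\ref{lem:line}, the increasing map $T_m$ from $\varphi$ to $\gamma_m$ satisfies $0<T_m'\leqslant L_0:=e^{4A}$.

The map $(m,z)\mapsto T_m(z)$ is smooth by the implicit function theorem. Differentiating $\int_{T_m(z)}^\infty\gamma_m=\int_z^\infty\varphi$ with respect to $m$ gives, for $G\sim\varphi$,
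\[\gamma_m(T_m(z))\,\partial_mT_m(z)=\kappa\Cov\big(T_m(G),\mathbf 1_{G>z}\big)\,.\]
Both $T_m$ and $L_0\,\mathrm{id}-T_m$ are nondecreasing. By Chebyshev's inequality, the covariance therefore lies between $0$ and $L_0\Cov(G,\mathbf 1_{G>z})=L_0\varphi(z)$. Since $\varphi(z)/\gamma_m(T_m(z))=T_m'(z)\leqslant L_0$, we obtain\footnote{The quantity $\kappa^{-1}\partial_mT_m(z)$ is the Stein kernel of $\gamma_m$ at $T_m(z)$. For other bounds on Stein kernels through transport maps, see \cite{MS}.}
\begin{equation}\label{eq:dm}
0\leqslant\partial_mT_m(z)\leqslant\kappa L_0^2\,.
\end{equation}

\emph{(The mixing variable.)} With $c$ from Lemma~\ref{lem:omega}, let
\[u(s)=N\omega\big(s/\sqrt N\big)-c\cos\big(N^{-1/4}s\big)\,,\qquad q\propto e^{-u}\,.\]
Then
\begin{equation}\label{eq:u}
\begin{aligned}
u''(s)&\geqslant3c\min\Big(1,\frac{s^2}N\Big)+\frac c{\sqrt N}-c\min\Big(\frac2{\sqrt N},\frac{s^2}{2N}\Big)\\
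&\geqslant\frac c{\sqrt N}+c\min\Big(1,\frac{s^2}N\Big)\,.
\end{aligned}
\end{equation}
The density of $\sqrt NM$ is proportional to $e^{-N\omega(s/\sqrt N)}$. By Lemma~\ref{lem:line}, the increasing map $S$ from $q$ to this density is $e^{4c}$-Lipschitz.

\medskip
\emph{(The map.)} For $y=(s,\bz)\in\R\times\R^N$, set
\[U(y)=u(s)+\frac{|\bz|^2}2\,,\qquad\Psi(y)=\big(T_m(z_1),\dots,T_m(z_N)\big)\quad\text{with }m=\frac{S(s)}{\sqrt N}\,.\]
By~\eqref{eq:HS}, $\Psi$ sends $\eta=q\otimes\varphi^{\otimes N}$ to $\mu_\infty^N$. Its Jacobian matrix in $\bz$ is diagonal with entries in $(0,L_0]$. By~\eqref{eq:dm}, each of the $N$ coordinates of $\partial_s\Psi$ is bounded by $\kappa L_0^2e^{4c}/\sqrt N$. Hence $\Psi$ is $L$-Lipschitz with $L=L_0+\kappa L_0^2e^{4c}$.

\medskip
\emph{(Convexity.)} Let $y'=(s+\ell,\bz')$. The set of $t\in[0,1/2]$ such that $|s+t\ell|\geqslant|\ell|/8$ has measure at least $1/4$. So, by~\eqref{eq:u},
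\begin{align*}
B_u(s,s+\ell)&=\ell^2\int_0^1(1-t)\,u''(s+t\ell)\,\dd t\\
&\geqslant c\ell^2\Big[\frac1{2\sqrt N}+\frac18\min\Big(1,\frac{\ell^2}{64N}\Big)\Big]\geqslant\frac c{512}N\zeta_N\Big(\frac{\ell^2}N\Big)\,.
\end{align*}
Finally $B_U(y,y')=B_u(s,s+\ell)+|\bz-\bz'|^2/2$, while
\[N\zeta_N\big(|y-y'|^2/N\big)\leqslant N\zeta_N\big(\ell^2/N\big)+2|\bz-\bz'|^2\,.\]
This gives~\eqref{eq:convex} with $c_1=\min(c/512,1/4)$.
\end{proof}

\section{Functional inequalities}\label{sec:ineq}

\subsection{The log-concave case}

Call a positive function $g$ \emph{regular} if it is smooth and $g$, $1/g$ and $\na g$ are bounded. In the next lemma, the first inequality is a transport inequality in the form of \cite{BL,CGH}, and the second is a version of the HWI inequality \cite{OV}. The proof is Cordero-Erausquin's argument \cite{Cordero}, run with the Knothe map as in \cite{CG}.

\begin{lemma}\label{lem:coupling}
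Let $\eta\propto e^{-U}$ be a product probability measure on $\R^n$ with a finite second moment, where $U$ is smooth and convex. Let $g$ be regular with $\int g\,\dd\eta=1$. Then there is a coupling of $Y\sim\eta$ and $Y'\sim g\eta$ such that
\[\E\,B_U(Y,Y')\ \leqslant\ \cH(g\eta|\eta)\ \leqslant\ \sqrt{\cI(g\eta|\eta)\;\E|Y-Y'|^2}\,.\]
\end{lemma}

\begin{proof}
Let $(g_0,g_1)$ be either $(1,g)$ or $(g,1)$, and let $p_j=g_j\eta$. The Knothe map $R$ from $p_0$ to $p_1$ is defined one coordinate at a time. Namely, $R_i(y_1,\dots,y_{i-1},\cdot)$ is the increasing map from the conditional law of the $i$-th coordinate under $p_0$, given the previous values $y_1,\dots,y_{i-1}$, to its conditional law under $p_1$, given the previous values $R_1,\dots,R_{i-1}$. The two choices of $(g_0,g_1)$ give mutually inverse maps, hence the same coupling $(Y,Y')$.

Since $\eta$ is a product and $g$ is regular, the conditional distribution functions are $\mathcal C^1$, and so is $R$. Its Jacobian matrix is triangular with a positive diagonal, so $p_0=(p_1\circ R)\prod_i\partial_iR_i$. Write $\theta(y)=R(y)-y$. Taking logarithms and using $\ln\partial_iR_i\leqslant\partial_i\theta_i$,
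\[\ln g_1(R(y))-\ln g_0(y)\geqslant B_U(y,R(y))+\na U(y)\cdot\theta(y)-\na\cdot\theta(y)\,.\]
Integrate against $p_0$, and integrate the last term by parts:
\begin{equation}\label{eq:tangent}
\cH(p_1|\eta)-\cH(p_0|\eta)\geqslant\int\big[B_U(y,R(y))+\theta(y)\cdot\na\ln g_0(y)\big]\,p_0(\dd y)\,.
\end{equation}
To justify this, first multiply by $\chi(y/k)$, where $0\leqslant\chi\leqslant1$ is smooth, compactly supported and equal to $1$ near $0$. The extra term is $O(1/k)$ since $\theta\in L^2(p_0)$. Then let $k\to\infty$, using Fatou's lemma for $B_U\geqslant0$ and dominated convergence for the other terms.

For $(g_0,g_1)=(1,g)$, \eqref{eq:tangent} is the first claim. For $(g_0,g_1)=(g,1)$, it gives the second, by $B_U\geqslant0$ and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Application to the Curie--Weiss model at critical temperature}

\begin{theorem}[Monmarché {\cite[Theorem 29]{M1}}]\label{thm:main}
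Under Assumption~\ref{assu}, and in particular for the model~\eqref{eq:V} with any $\kappa_0>0$ and $\sigma=\sigma_c$, there exists $C>0$ such that the following holds with $\Theta(r)=C\max(r,r^{2/3})$ and $\Phi(r)=\min(r,r^2)/C$.
\begin{enumerate}
\item For all $\mu\in\mathcal P_2(\R)$,
\begin{equation}\label{eq:MF}
\Phi\big(\cW_2^2(\mu,\rho_*)\big)\leqslant\cF(\mu)-\cF(\rho_*)\leqslant\Theta\big(\cI(\mu|\Gamma(\mu))\big)\,.
\end{equation}
\item For all $N\geqslant1$,
\[\sqrt N/C\leqslant C_{LS}(\mu_\infty^N)\leqslant C\sqrt N\,.\]
\item For all $N\geqslant1$ and all probability measures $\mu^N\ll\mu_\infty^N$,
\begin{equation}\label{eq:N}
\Phi\Big(\frac1N\cW_2^2(\mu^N,\mu_\infty^N)\Big)\leqslant\frac1N\cH(\mu^N|\mu_\infty^N)\leqslant\Theta\Big(\frac1N\cI(\mu^N|\mu_\infty^N)\Big)\,.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Each assertion gets weaker as $C$ increases, so we may treat them separately.

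\medskip
\emph{(Item 3 and the upper bound in item 2.)} Let $\mu^N=h\mu_\infty^N$, and write
\[W=\frac1N\cW_2^2(\mu^N,\mu_\infty^N)\,,\qquad H=\frac1N\cH(\mu^N|\mu_\infty^N)\,,\qquad I=\frac1N\cI(\mu^N|\mu_\infty^N)\,.\]
Suppose first that $h$ is regular. Take $\eta$ and $\Psi$ from Proposition~\ref{prop:map}. Then $g=h\circ\Psi$ is regular, $\Psi$ sends $g\eta$ to $\mu^N$, and
\[\cH(g\eta|\eta)=NH\,,\qquad\cI(g\eta|\eta)\leqslant L^2NI\,.\]
By~\eqref{eq:convex}, $U$ is strongly convex, so Lemma~\ref{lem:coupling} provides a coupling $(Y,Y')$. Set $\delta=\frac1N\E|Y-Y'|^2$. We have
\begin{equation}\label{eq:chain}
\boxed{\ W\leqslant L^2\delta\,,\qquad c_1\zeta_N(\delta)\leqslant H\,,\qquad H^2\leqslant L^2\delta I\,.\ }
\end{equation}
The first bound holds because $(\Psi(Y),\Psi(Y'))$ is a coupling of $\mu_\infty^N$ and $\mu^N$. The second is the left side of Lemma~\ref{lem:coupling}, combined with~\eqref{eq:convex} and Jensen's inequality. The third is the right side of Lemma~\ref{lem:coupling}.

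Let $C_1=2L^2/c_1\geqslant1$. Since $\zeta_N(\delta)\geqslant\delta/\sqrt N+\frac12\min(\delta,\delta^2)$, the second bound gives
\[L^2\delta\leqslant C_1\sqrt N\,H\qquad\text{and}\qquad L^2\delta\leqslant C_1\max\big(H,\sqrt H\big)\,.\]
Inserting these in the other two bounds yields the desired inequalities:
\begin{equation}\label{eq:three}
\min(W,W^2)\leqslant C_1^2H\,,\qquad H\leqslant C_1\sqrt N\,I\,,\qquad H\leqslant C_1\max\big(I,I^{2/3}\big)\,.
\end{equation}

For a general $h$ we use the usual approximation. Truncate $\sqrt h$ to take values in $[1/k,k]$, make it equal to $1$ outside a large ball with a cutoff as above, mollify, and normalise in $L^2(\mu_\infty^N)$. Under truncation the entropy converges, by monotone and dominated convergence, and the gradient does not increase. For fixed $k$, the cutoff and the mollification converge boundedly in $L^2(\mu_\infty^N)$, and in $H^1(\mu_\infty^N)$ if $I<\infty$. A diagonal sequence thus gives regular densities $h_k\to h$ in $L^1(\mu_\infty^N)$ with $H_k\to H$ and $\limsup I_k\leqslant I$. Since $\cW_2$ is weakly lower semicontinuous, $W\leqslant\liminf W_k$. Hence~\eqref{eq:three} holds for $h$.

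\medskip
\emph{(The lower bound in item 2.)} Test the LSI on $\mu^N\propto e^{t\bar x}\mu_\infty^N$. Its Fisher information is $t^2/N$, and its entropy is equivalent to $t^2\Var(\bar X)/2$ as $t\to0$. Since $M=\bar X+G/\sqrt{\kappa N}$ is centred,
\[C_{LS}(\mu_\infty^N)\geqslant N\Var(\bar X)=N\,\E M^2-1/\kappa\,.\]
By~\eqref{eq:Z}, $e^{-N\omega}\leqslant1$ and $\int e^{-N\omega}\geqslant c_2N^{-1/4}$, where $c_2=\int e^{-m^4/c}\,\dd m$. So the density of $M$ is at most $N^{1/4}/c_2$, and $|M|\geqslant c_2N^{-1/4}/4$ with probability at least $1/2$. Therefore $N\,\E M^2\geqslant c_2^2\sqrt N/32$. This proves the bound for large $N$. The finitely many remaining values are covered by $\Var(\bar X)>0$.

\medskip
\emph{(Item 1.)} Let $\mu\in\mathcal P_2(\R)$. We may assume that it has a density, since otherwise $\cF(\mu)$ and $\cI(\mu|\Gamma(\mu))$ are both infinite. We have $\cF(\mu)-\cF(\rho_*)=\cH(\mu|\rho_*)-\kappa m_\mu^2/2$. So, by~\eqref{eq:Z},
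\begin{equation}\label{eq:limit}
\frac1N\cH(\mu^{\otimes N}|\mu_\infty^N)=\cH(\mu|\rho_*)-\frac\kappa2\Big(m_\mu^2+\frac{\Var(\mu)}N\Big)+\frac{\ln Z_N}N\longrightarrow\cF(\mu)-\cF(\rho_*)
\end{equation}
as $N\to\infty$, the value $+\infty$ being allowed. If $\cI(\mu|\Gamma(\mu))<\infty$, then
\[\partial_{x_i}\ln\frac{\mu^{\otimes N}}{\mu_\infty^N}(\bx)=\Big(\ln\frac\mu{\Gamma(\mu)}\Big)'(x_i)-\kappa(\bar x-m_\mu)\,.\]
The last term has squared norm $\kappa^2\Var(\mu)/N$ in $L^2(\mu^{\otimes N})$, so $\frac1N\cI(\mu^{\otimes N}|\mu_\infty^N)\to\cI(\mu|\Gamma(\mu))$. The right side of~\eqref{eq:N} thus gives the right side of~\eqref{eq:MF}. For the left side,
\[\cW_2(\mu,\rho_*)\leqslant\frac{\cW_2(\mu^{\otimes N},\rho_*^{\otimes N})}{\sqrt N}\leqslant\frac{\cW_2(\mu^{\otimes N},\mu_\infty^N)}{\sqrt N}+\frac{\cW_2(\rho_*^{\otimes N},\mu_\infty^N)}{\sqrt N}\,.\]
The last term tends to $0$, by~\eqref{eq:N} and~\eqref{eq:limit} applied to $\rho_*^{\otimes N}$. Since $\Phi$ is continuous and increasing, the same two relations applied to $\mu^{\otimes N}$ complete the proof.
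\end{proof}

\begin{remark}
The quartic form of $V$ was used only to prove Lemma~\ref{lem:omega} and to write $V$ as a bounded perturbation of a function with second derivative at least $1$. The proof applies unchanged to any smooth even potential with these two properties.
\end{remark}

\end{document}
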